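\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux,smalltableaux]{ytableau}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SBK}{\mathcal{SBK}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\title{The shifted Berenstein--Kirillov group is not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

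\begin{document}

\begin{abstract}
The shifted Bender--Knuth involutions on straight-shaped shifted tableaux with $n$ letters generate the shifted Berenstein--Kirillov group $\SBK_n$. Rodrigues (2021) proved that this group is a quotient of the cactus group $J_n$, and asked whether $\st_1\st_2$ has finite order and whether any relations hold beyond those of $J_n$. We show that $\st_1\st_2$ has infinite order, and that the quotient map is an isomorphism exactly when $n\le 3$. For $n\ge4$ we write down a new relation, and we prove that no finite list of relations is complete: $\SBK_n$ is not finitely presented, although its word problem is decidable. We also show that the classical Berenstein--Kirillov group (1995) is the quotient of $\SBK_n$ by an elementary amenable subgroup. When skew shapes are admitted, we obtain a full presentation of the group generated by the involutions, which is then a right-angled Coxeter group.
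\end{abstract}

\maketitle

\section{Introduction}

The Bender--Knuth involutions $t_1,\dots,t_{n-1}$ \cite{BeKn} generate a group $\BK_n$ of permutations of the straight-shaped semistandard Young tableaux with entries in $[n]$. Berenstein and Kirillov \cite{BK} described these involutions as piecewise linear maps on Gelfand--Tsetlin patterns and found several relations among them, including $(t_1t_2)^6=1$. By work of Chmutov, Glick and Pylyavskyy \cite{CGP}, and independently of Halacheva \cite{Hal} and of Berenstein and Kirillov, $\BK_n$ is a quotient of the cactus group $J_n$ \cite{HK}. A presentation of $\BK_n$ is still unknown; see \cite{FPR} for a recent account.

Rodrigues \cite{Ro21} used the shifted tableau switching of Choi, Nam and Oh \cite{CNO} to define involutions $\st_i$ on shifted semistandard tableaux. Her main theorem \cite[Theorem 4.25]{Ro21} provides an epimorphism $\psi$ from $J_n$ onto the group $\SBK_n$ that they generate on straight shapes. She observed that $(\st_1\st_2)^6\neq1$, and left two questions about $\ker\psi$ open \cite[Section 4.4]{Ro21}. The first is whether $(\st_1\st_2)^m=1$ for some $m>0$; the computations of \cite[Appendix A]{Ro23} indicated that $m$ would be at least $180$. The second is whether $\SBK_n$ has any relation that does not come from $J_n$. We know of no later progress on either question.

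We answer both. The element $\st_1\st_2$ has infinite order (Proposition \ref{prop:u}), and for $n\ge4$ the kernel of $\psi$ contains an explicit, though very long, nontrivial word (Theorem \ref{thm:word}). One would then like to complete the list of relations, and our main result (Theorem \ref{thm:main}) shows that no finite list will do: \emph{$\psi$ is an isomorphism for $n\le3$, whereas for every $n\ge4$ the group $\SBK_n$ is not finitely presented, so that $\ker\psi$ is not the normal closure of a finite set.} Membership in $\ker\psi$ is nevertheless decidable (Corollary \ref{cor:decide}).

The proofs rest on a comparison of the shifted and classical involutions. In Gelfand--Tsetlin coordinates, $\st_i$ is piecewise affine and stays at bounded distance from $t_i$. Hence there are epimorphisms
\[
J_n\xrightarrow{\ \psi\ }\SBK_n\xrightarrow{\ \pi\ }\BK_n
\]
(Theorem \ref{thm:pi}), and $\ker\pi$ acts by piecewise translations. We deduce that $\ker\pi$ is elementary amenable (Theorem \ref{thm:amenable}). The filtration by dimension of supports used here goes back to Bieri and Sach \cite{BS}, and Bieri, Feingold and Studenmund \cite[Theorem 3.30]{BFS} proved elementary amenability for piecewise isometry groups of Euclidean tessellations. We give a direct, quantitative argument, because we need explicit exponents.

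Tableaux with two rows then provide a homomorphism from a subgroup of finite index in $\SBK_n$ to the wreath product $\Z\wr\Z$. If $\SBK_n$ were finitely presented, this homomorphism would force $\ker\pi$ to contain a nonabelian free group. This last step uses a method of Baumslag \cite{Bau}, developed further in \cite{Cor,GT,KM}.

The definition in \cite{Ro21} mentions tableaux of any shape, while the proof that $\psi$ is a homomorphism uses straight shapes. That restriction is necessary (Example \ref{ex:skew}), and we adopt it. We also settle the other reading of the definition: on skew shapes, all relations follow from $\st_i^2=1$ and $\st_i\st_j=\st_j\st_i$ for $|i-j|>1$ (Theorem \ref{thm:skew}).

Section \ref{sec:back} fixes notation and states the results that we use. Section \ref{sec:pl} compares $\st_i$ with $t_i$, and Section \ref{sec:rel} studies $\ker\pi$ and constructs the new relation. Section \ref{sec:two} treats tableaux with two rows and proves the main result. Section \ref{sec:skew} deals with skew shapes.

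\section{Background}\label{sec:back}

Maps are composed from right to left. We write $[a,b]=aba^{-1}b^{-1}$ for commutators, $z^+=\max(z,0)$, and $\|\cdot\|$ for the maximum norm.

\subsection{Shifted tableaux and shifted Bender--Knuth involutions}
Row $r$ of the shifted shape of a strict partition $\lambda$ occupies columns $r,\dots,r+\lambda_r-1$. The boxes $(r,r)$ are called \emph{diagonal}. A \emph{shifted semistandard tableau} $T$ fills a shifted skew shape with letters $1'<1<\dots<n'<n$, weakly increasing along rows and columns, with no unprimed letter repeated in a column and no primed letter repeated in a row. Let $T^k$ be the part filled with $k'$ and $k$. It never contains two boxes $(r,c)$ and $(r+1,c+1)$. All tableaux are in \emph{canonical form}: the first box in the lowest row of each $T^k$ is unprimed. A diagonal box of $T^k$, if there is one, is necessarily this box.

The \emph{standardization} $\std(T^k)$ numbers first the primed boxes from top to bottom, and then the unprimed boxes from left to right. The primes are recovered as follows:
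\begin{equation}\label{eq:prime}
\text{a box is primed if and only if some box in a lower row has a larger number.}
\end{equation}

Let $A$ and $B$ be shifted standard tableaux, with $B$ extending $A$. Their \emph{infusion} $(B',A')$ is obtained by sliding $B$ by \textit{jeu de taquin} into the boxes of $A$, from the largest entry of $A$ to the smallest, each entry of $A$ being placed in the box vacated by its slide. Infusion is computed by a rectangular growth diagram \cite[Section 2]{TY}, so it can be carried out in blocks. That is, if $A$ and $B$ are cut into blocks $A_1,\dots,A_p$ and $B_1,\dots,B_q$ of consecutive entries, we may infuse $A_p$ with $B_1,\dots,B_q$ in turn, then do the same with $A_{p-1}$, and so on.

\begin{definition}[{\cite[Definition 4.4 and Proposition 2.31]{Ro21}}]
Let $(B',A')$ be the infusion of $(\std(T^i),\std(T^{i+1}))$. The tableau $\st_i(T)$ has the letter $i$ in the boxes of $B'$ and the letter $i+1$ in those of $A'$, each primed according to \eqref{eq:prime}. It agrees with $T$ elsewhere.
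\end{definition}

The map $\st_i$ is an involution, it exchanges the weights of $i$ and $i+1$, and it commutes with $\st_j$ if $|i-j|>1$ \cite[Proposition 4.7]{Ro21}.

Let $\T_n$ be the set of straight-shaped tableaux with letters at most $n$. For $T\in\T_n$, let $\lambda^{(k)}$ be the shape of $T^1\sqcup\dots\sqcup T^k$, which has at most $k$ rows. The array $\Lambda(T)=(\lambda^{(k)}_r)_{1\le r\le k\le n}$ is a Gelfand--Tsetlin pattern, that is, $\lambda^{(k+1)}_r\ge\lambda^{(k)}_r\ge\lambda^{(k+1)}_{r+1}\ge0$. Let $\epsilon^{(k)}_r\in\{0,1\}$ count the letters $k'$ in row $r$; it vanishes for $r\ge k$. Using $\Lambda(T)$ and the $\epsilon^{(k)}_r$ with $r<k$ as coordinates, we regard $\T_n$ as a subset of $\Z^d$, where $d=n^2$. Semistandardness and canonical form are expressed by a Boolean combination of linear inequalities in these coordinates.

\subsection{The Berenstein--Kirillov groups and the cactus group}
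An ordinary semistandard tableau is also encoded by a chain of shapes $\lambda^{(k)}$. Write $(\mu,\lambda,\nu)=(\lambda^{(i-1)},\lambda^{(i)},\lambda^{(i+1)})$, with missing parts equal to $0$ and $\mu_0=\infty$. By \cite{BK}, the classical involution $t_i$ replaces $\lambda_r$ with
\begin{equation}\label{eq:classical}
\min(\nu_r,\mu_{r-1})+\max(\nu_{r+1},\mu_r)-\lambda_r
=\mu_r+\nu_r-\lambda_r+(\nu_{r+1}-\mu_r)^+-(\nu_r-\mu_{r-1})^+ .
\end{equation}
On real triangular arrays, this formula defines a positively homogeneous, $3$-Lipschitz map.

We let $\SBK_n$ be the group of permutations of $\T_n$ generated by $\st_1,\dots,\st_{n-1}$. These generators ignore larger letters, so $\SBK_n\subseteq\SBK_{n+1}$. The \emph{cactus group} $J_n$ has generators $s_{i,j}$, for $1\le i<j\le n$, and relations
\[
s_{i,j}^2=1,\qquad s_{i,j}s_{k,l}=s_{k,l}s_{i,j}\ \ (j<k),\qquad s_{i,j}s_{k,l}s_{i,j}=s_{i+j-l,i+j-k}\ \ (i\le k<l\le j).
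\]
Put $\sq_i=\st_1(\st_2\st_1)\cdots(\st_i\cdots\st_1)$.

\begin{theorem}[{\cite[Theorem 4.25]{Ro21}}]
There is an epimorphism $\psi\colon J_n\to\SBK_n$ such that $\psi(s_{i,j})=\sq_{j-1}\sq_{j-i}\sq_{j-1}$.
\end{theorem}

The elements $\sigma_i=\psi(s_{i,i+1})$ are the \emph{shifted crystal reflection operators} of \cite{Ro23}. Note that $\sigma_1\sigma_2=(\st_2\st_1)^2$ and $\sigma_3\sigma_2=\sq_3\sigma_1\sigma_2\sq_3$. In $\BK_n$ we have $(t_1t_2)^6=1$, and the elements corresponding to the $\sigma_i$ generate a copy of $\mathfrak S_n$ \cite[Propositions 1.3 and 1.4]{BK}.

\section{Shifted Bender--Knuth involutions and Gelfand--Tsetlin patterns}\label{sec:pl}

In this section we reduce $\st_i$ to a bounded number of classical Bender--Knuth moves.

\subsection{A piecewise affine description}
By a \emph{strip} we mean a possibly empty shifted standard tableau with at most one box in each column, numbered from left to right. A strip has at most one diagonal box.

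\begin{lemma}\label{lem:switch}
Let $A$ and $B$ be strips of shapes $\beta/\alpha$ and $\gamma/\beta$. Suppose that $\gamma/\alpha$ has at most one diagonal box, which is automatic if $A$ is a single box. Then their infusion $(B',A')$ consists of strips, and $B'$ has $\gamma_r-\beta_r+o_r-o_{r-1}$ boxes in row $r$, where $o_0=0$ and
\[
o_r=\bigl(\gamma_{r+1}+1-\max(\alpha_r,1)\bigr)^+\qquad(r\ge1).
\]
If $A$ or $B$ is a single box, then $o_r\le1$.
\end{lemma}

\begin{proof}
A shape with two diagonal boxes contains $(r,r)$, $(r,r+1)$ and $(r+1,r+1)$ for some $r$. If $A$ is a single box, the last two belong to $B$, which is impossible. This proves the claim about the hypothesis.

If a position $(r,c)$ with $c<r$ lay between two boxes of $\gamma/\alpha$ in the componentwise order, then so would $(c,c)$ and $(r,r)$, and both would belong to $\gamma/\alpha$. Hence $\gamma/\alpha$ is an ordinary skew shape, and all slides are ordinary slides. Ordinary switching commutes with standardization, and on two horizontal strips it is the Bender--Knuth move \cite[Proposition 2.6]{BSS}. Thus $A$ and $B$ exchange places in each column containing two boxes, the other boxes are rearranged within their rows, and the results are strips.

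It remains to count the columns meeting both rows $r$ and $r+1$. If $\alpha_r\ge1$, they are the columns $c$ with $\alpha_r+r\le c\le\gamma_{r+1}+r$. If $\alpha_r=0$, then $\gamma_{r+1}=0$ by hypothesis, and there are none. In both cases their number is $o_r$. Each of them contains one box of $A$ and one of $B$, which gives the last assertion.
\end{proof}

To compute $\st_i(T)$ for $T\in\T_n$, cut $\std(T^i)$ into its primed boxes, taken one at a time, its first unprimed box, and the remaining strip $A_*$. Cut $\std(T^{i+1})$ into its primed boxes, one at a time, and the remaining strip $B_*$. Each side has at most $n$ blocks, so there are at most $n^2$ infusions of two blocks. We call them \emph{switches}.

Lemma \ref{lem:switch} applies to every switch. Indeed, neither $A_*$ nor the primed boxes of $T^{i+1}$ meet the diagonal. So the lemma applies while $A_*$ passes those boxes, and $A_*$ is still off the diagonal when it reaches $B_*$. In all the remaining switches the inner block is a single box.

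\begin{example}
Let $i=2$ and
\[
T=\begin{ytableau}1&1&1&2'&2\\ \none&2&2&3\\ \none&\none&3\end{ytableau}\,.
\]
The blocks are $A_1=\{(1,4)\}$, $A_2=\{(2,2)\}$, $A_*=\{(2,3),(1,5)\}$ and $B_*=\{(3,3),(2,4)\}$. The three switches move $A_*$ to $\{(3,3),(1,5)\}$, move $A_2$ to $(2,4)$, and leave $A_1$ in place. By \eqref{eq:prime}, both $A_1$ and $A_2$ become primed. In agreement with \cite[Example 4.5]{Ro21}, we get
\[
\st_2(T)=\begin{ytableau}1&1&1&3'&3\\ \none&2&2&3'\\ \none&\none&3\end{ytableau}\,.
\]
\end{example}

A \emph{program} is a finite decision tree of the following kind. It starts from its integer inputs and the constants $0$ and $1$. Each step either adds or subtracts two available numbers, or branches according to whether an available number is positive. Each leaf outputs a list of available numbers. The \emph{length} of the program is the largest number of steps along a branch.

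\begin{proposition}\label{prop:pl}
Let $1\le i<n$.
\begin{enumerate}
\item The map $\st_i\colon\T_n\to\T_n$ is computed by a program of length at most $100n^3$.
\item We have $\|\Lambda(\st_iT)-t_i\Lambda(T)\|\le4n^2$ for all $T\in\T_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Record the blocks by the chain of shapes that separates them. Finding the primed boxes, the lowest row of $T^i$ and the initial chain takes at most $20n$ steps. By Lemma \ref{lem:switch}, each switch takes at most $10n$ steps. A further $4n^2$ steps determine which blocks meet which rows at the end. This determines the primes: by \eqref{eq:prime}, a letter is primed in row $r$ exactly when one of its blocks meets row $r$ and a later one meets a lower row.

(2) With $\mu,\lambda,\nu$ as in \eqref{eq:classical}, the new value of $\lambda_r$ is $\mu_r+\nu_r-\lambda_r+O_r-O_{r-1}$, where $O_r$ is the sum of the numbers $o_r$ over all switches. The switch of $A_*$ with $B_*$ has outer shape $\nu$, and its inner shape is $\mu$ with fewer than $2n$ boxes added. Every other switch has $o_r\le1$. Hence $|O_r-(\nu_{r+1}-\mu_r)^+|\le 2n+n^2\le2n^2$, and we conclude by comparing with \eqref{eq:classical}.
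\end{proof}

\begin{corollary}\label{cor:decide}
The word problem of $\SBK_n$ is decidable.
\end{corollary}

\begin{proof}
Given a word $g$, compose the programs of its letters. This turns the statement that $g$ fixes every point of $\T_n$ into a sentence about $(\Z,+,<)$, and Presburger arithmetic is decidable.
\end{proof}

\subsection{An epimorphism onto the Berenstein--Kirillov group}
Let $g$ be a word of length $L$ in the $\st_i$, and let $\bar g$ be the same word in the $t_i$. As each $t_i$ is $3$-Lipschitz, Proposition \ref{prop:pl} gives
\begin{equation}\label{eq:close}
\|\Lambda(gT)-\bar g\Lambda(T)\|\le 4n^2(1+3+\dots+3^{L-1})\le2n^23^L\qquad(T\in\T_n).
\end{equation}

\begin{theorem}\label{thm:pi}
The assignment $\st_i\mapsto t_i$ defines an epimorphism $\pi\colon\SBK_n\to\BK_n$. If $g\in\ker\pi$ is represented by a word of length $L$, then $\|gT-T\|\le2n^23^L$ for all $T\in\T_n$.
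\end{theorem}

\begin{proof}
Suppose that a word $g$ acts trivially on $\T_n$. Let $x$ be an integer Gelfand--Tsetlin pattern in which all inequalities are strict. For each $N\ge1$ we have $Nx=\Lambda(T)$ for a tableau $T\in\T_n$ without primes. By \eqref{eq:close} and homogeneity, $N\|x-\bar gx\|$ is bounded independently of $N$, so $\bar gx=x$. The positive multiples of such patterns are dense in the cone of all patterns, so $\bar g=1$ in $\BK_n$. Thus $\pi$ is well defined, and it is clearly onto. The last assertion follows from \eqref{eq:close}, since the coordinates $\epsilon^{(k)}_r$ change by at most $1$.
\end{proof}

From now on we write $K_n=\ker\pi$. For $n\ge3$, this normal subgroup contains $(\st_2\st_1)^6$.

\section{New relations in the shifted Berenstein--Kirillov group}\label{sec:rel}

In this section we show that suitable commutators lower the dimension of the set of tableaux moved by elements of $K_n$. Iterating this produces relations.

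\subsection{Piecewise translations}
Let $\cL$ be a finite set of integer linear forms on $\Z^d$, and let $R$ be a positive integer. We write $x\sim_Ry$ if, for every $\varphi\in\cL$, the numbers $\varphi(x)$ and $\varphi(y)$ are equal, or both greater than $R$, or both less than $-R$. Let $E_R(x)$ be the rational span of the forms $\varphi\in\cL$ with $|\varphi(x)|\le R$.

\begin{definition}\label{def:control}
A permutation $g$ of $\T_n$ is \emph{$R$-controlled} if the following hold for $f=g$ and $f=g^{-1}$, and for all $x,y\in\T_n$:
\begin{enumerate}
\item $|\varphi(fx-x)|\le R$ for all $\varphi\in\cL$;
\item if $x\sim_Ry$, then $fx-x=fy-y$.
\end{enumerate}
It is \emph{$(R,j)$-controlled} if, in addition, $\dim E_R(x)\ge j$ whenever $gx\ne x$.
\end{definition}

Both properties persist when $R$ increases. If $f$ is $R$-controlled and $x\sim_{R+R'}y$, then $fx\sim_{R'}fy$. Hence the product of an $R$-controlled and an $R'$-controlled permutation is $(R+R')$-controlled. Only the identity is $(R,d+1)$-controlled.

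Along a fixed branch of a program of length $s$, every available number is an affine function $\varphi+c$ of the input, with $\|\varphi\|_1+|c|\le2^s$. We call these $\varphi$ the \emph{forms of the program}. There are at most $2^s(s+d+2)$ of them.

\begin{lemma}\label{lem:control}
Suppose that the two maps $x\mapsto g^{\pm1}x-x$ have norm at most $D$ on $\T_n$, and are computed by programs of length at most $s$ whose forms lie in $\cL$. If $R\ge2^s+D$ and $R\ge D\|\varphi\|_1$ for all $\varphi\in\cL$, then $g$ is $R$-controlled.
\end{lemma}

\begin{proof}
Condition (1) is clear. Let $x\sim_Ry$. A tested number $\varphi+c$ has $|c|\le R$, so it is positive at $x$ exactly when it is positive at $y$. Thus $x$ and $y$ follow the same branch. An output $\varphi+c$ of that branch satisfies $|\varphi(x)|\le D+2^s\le R$, so $\varphi(x)=\varphi(y)$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:comm}
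Let $S$ be a finite family of $(R,j)$-controlled permutations, where $R\ge\max(3,|\cL|)$, and let $F$ be the free group on $S$. Put $C=R^{3d}$, and let $L\ge C$. Suppose that $a,b\in F$ have length at most $L$ and act trivially on every $F$-set with at most $C$ elements. Then $[a,b]$ acts on $\T_n$ as a $(5LR,j+1)$-controlled permutation.
\end{lemma}

\begin{proof}
The commutator has length at most $4L$, so it is $5LR$-controlled. Let $x\in\T_n$ satisfy $\dim E_{5LR}(x)\le j$. We must show that $[a,b]x=x$, and we may assume that the $F$-orbit of $x$ is not a single point. Then each point $y$ of the orbit is moved by a member of $S$, so $\dim E_R(y)\ge j$.

Put $E=E_{5LR}(x)$, and let $X_k$ be the set of images of $x$ under words of length at most $k$. If $y\in X_{4L}$ and $\varphi\in\cL\setminus E$, then $|\varphi(y)|>5LR-4LR\ge R$, and $\varphi(y)$ has the sign of $\varphi(x)$. Hence $E_R(y)\subseteq E$. Comparing dimensions gives $E_R(y)=E$ and $\dim E=j$.

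Call $(\varphi(y))_{\varphi\in\cL\cap E}$ the \emph{state} of $y$. The state of a point of $X_{4L}$ is determined by a basis of $E$ chosen in $\cL$ together with values in $[-R,R]$. So at most $(|\cL|(2R+1))^j\le C$ states occur in $X_{4L}$. If $y,y'\in X_{4L}$ have the same state, then $y\sim_Ry'$, and therefore
\begin{equation}\label{eq:state}
fy-y=fy'-y'\qquad(f\in S\cup S^{-1}).
\end{equation}
In particular, $fy$ and $fy'$ have the same state.

For some $k<C$, the sets $X_k$ and $X_{k+1}$ have the same set of states. By \eqref{eq:state}, each $f\in S\cup S^{-1}$ induces a map of this set to itself, and $f^{-1}$ induces the inverse map. We obtain an $F$-set with at most $C$ elements, which describes how states change along words of length at most $4L$ starting from $x$. By hypothesis, $a$ and $b$ act trivially on it.

Now let $y\in X_{3L}$ have the same state as $x$, and let $g\in\{a^{\pm1},b^{\pm1}\}$. Then $gy$ again has that state, and applying \eqref{eq:state} letter by letter gives $gy-y=gx-x$. Denote this vector by $v_g$. Taking $y=g^{-1}x$ shows that $v_g=-v_{g^{-1}}$. Hence $[a,b]x=x-v_b-v_a+v_b+v_a=x$.
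\end{proof}

\begin{theorem}\label{thm:amenable}
There is a normal series $K_n=K^{(0)}\supseteq K^{(1)}\supseteq\dots\supseteq K^{(d+1)}=1$ such that every finitely generated subgroup of each $K^{(j)}/K^{(j+1)}$ is virtually abelian. In particular, $K_n$ is elementary amenable and has no nonabelian free subgroup.
\end{theorem}

\begin{proof}
Let $K^{(j)}$ consist of the elements of $K_n$ whose moved points lie in finitely many affine subspaces of $\mathbb Q^d$ of codimension at least $j$. This is a subgroup. It is normal in $K_n$ because, by Theorem \ref{thm:pi}, the vector $gx-x$ takes finitely many values for each $g\in K_n$. An $(R,j)$-controlled element of $K_n$ lies in $K^{(j)}$, whatever $\cL$ and $R$ are.

Let $S\subseteq K^{(j)}$ be finite. Put in $\cL$ the forms of programs for the maps $x\mapsto g^{\pm1}x-x$, with $g\in S$, and the linear parts of equations for the subspaces containing the moved points. By Proposition \ref{prop:pl}, Theorem \ref{thm:pi} and Lemma \ref{lem:control}, all members of $S$ are $(R,j)$-controlled once $R$ is large.

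With the notation of Lemma \ref{lem:comm}, let $F_0$ be the intersection of the kernels of all homomorphisms $F\to\mathfrak S_C$. It has finite index in $F$, so it has a finite generating set. Choose $L\ge C$ bounding the lengths of these generators. The lemma shows that their commutators act as elements of $K^{(j+1)}$. Thus $F_0$ has abelian image in $K^{(j)}/K^{(j+1)}$.
\end{proof}

\subsection{An element of the kernel}
Let $n\ge4$. Define integers by $m_0=2^{10^6}$ and $m_{j+1}=(m_j^{100})!$, and define elements of $J_n$ by
\begin{align*}
g_0&=(s_{1,2}s_{2,3})^3,& g_{j+1}&=[\,g_j^{\,m_{j+1}},\,h_j^{\,m_{j+1}}],\\
h_0&=(s_{3,4}s_{2,3})^3,& h_{j+1}&=[\,g_j^{-m_{j+1}},\,h_j^{-m_{j+1}}].
\end{align*}
To see that these elements are nontrivial, we use a simplified form of Mostovoy's homomorphism \cite{Mos}.

\begin{lemma}\label{lem:free}
For every $j$, the elements $g_j$ and $h_j$ freely generate a free subgroup of $J_n$.
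\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the group generated by involutions $x_{ab}$, one for each two-element subset $\{a,b\}$ of $[n]$, where generators indexed by disjoint subsets commute. The group $\mathfrak S_n$ acts by permuting indices. Let $\theta_{i,j}\in\mathfrak S_n$ reverse the interval $\{i,\dots,j\}$. The assignment
\[
s_{i,i+1}\mapsto x_{i,i+1}\theta_{i,i+1},\qquad s_{i,j}\mapsto\theta_{i,j}\quad(j>i+1)
\]
respects the three families of cactus relations, so it defines a homomorphism $J_n\to\Gamma_n\rtimes\mathfrak S_n$. It sends $g_0$ to $(x_{12}x_{13}x_{23})^2$ and $h_0$ to $(x_{34}x_{24}x_{23})^2$.

These images lie in the retract $\Gamma_4=V_1*V_2*V_3$ of $\Gamma_n$, where $V_1=\langle x_{12},x_{34}\rangle$, $V_2=\langle x_{13},x_{24}\rangle$ and $V_3=\langle x_{23},x_{14}\rangle$. Both lie in the kernel of $\Gamma_4\to V_1\times V_2\times V_3$, which is free by the Kurosh subgroup theorem. They do not commute, since their two products are reduced words with different first letters. Two noncommuting elements of a free group freely generate a free group, which settles $j=0$. The same fact gives the inductive step, because $[a,b]$ and $[a^{-1},b^{-1}]$ do not commute in the free group on $a,b$.
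\end{proof}

\begin{theorem}\label{thm:word}
For every $n\ge4$, the word $g_{17}$ is a nontrivial element of $\ker\psi$.
\end{theorem}

\begin{proof}
It is nontrivial by Lemma \ref{lem:free}. Its image lies in $\SBK_4$, so we may take $n=4$ and $d=16$.

The elements $\psi(g_0)=(\st_2\st_1)^6$ and $\psi(h_0)=\sq_3(\st_2\st_1)^6\sq_3$ lie in $K_4$ and have length at most $24$. Thus Lemma \ref{lem:control} applies to both with $D=32\cdot3^{24}$ and $s=2\cdot10^5\ge24\cdot6400+16$, where $\cL$ is the set of forms of the four programs involved. The numbers $|\cL|$, $2^s+D$ and $2^sD$ are all smaller than $m_0$. So both elements are $(m_0^2,0)$-controlled.

Suppose that $\psi(g_j)$ and $\psi(h_j)$ are $(m_j^2,j)$-controlled. Apply Lemma \ref{lem:comm} to this pair, with $R=m_j^2$, $C=m_j^{96}$ and $L=m_{j+1}$. Since $C!$ divides $L$, every $L$-th power acts trivially on every $F$-set with at most $C$ elements. As $5LR\le m_{j+1}^2$, the elements $\psi(g_{j+1})$ and $\psi(h_{j+1})$ are $(m_{j+1}^2,j+1)$-controlled. By induction, $\psi(g_{17})$ is $(m_{17}^2,d+1)$-controlled, and hence trivial.
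\end{proof}

\section{Shifted tableaux with two rows}\label{sec:two}

In this section we compute the action of $\SBK_4$ on large tableaux with two rows, and then prove the main result. For such tableaux, canonical form excludes primes from the second row, and we abbreviate $\epsilon_k=\epsilon^{(k)}_1$.

\subsection{An action on the plane}
A tableau in $\T_4$ with two rows is \emph{wide} if, for $k=2,3,4$, the part $T^k$ has at least $10$ boxes in each row and $\lambda^{(k-1)}_1-\lambda^{(k)}_2\ge10$.

\begin{lemma}\label{lem:wide}
Let $T$ be wide. Besides exchanging two weights, the involutions act as follows.
\begin{enumerate}
\item $\st_1$ replaces $\epsilon_2$ with $1-\epsilon_2$.
\item For $i=2,3$, and with $\mu,\lambda,\nu$ as in \eqref{eq:classical}, $\st_i$ exchanges $\epsilon_i$ and $\epsilon_{i+1}$, and replaces $\lambda_2$ with
\[
\mu_2+\min(\nu_2,\ \mu_1+\epsilon_i+\epsilon_{i+1}-1)-\lambda_2 .
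\]
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the switches using Lemma \ref{lem:switch}. In both cases, the switch of $A_*$ with the primed box of $T^{i+1}$, if there is one, has $o_1=0$.

(1) The only single box of $T^1$ is $(1,1)$. The switch of $A_*$ with $B_*$ has $\alpha_1=1+\epsilon_2$, so $o_1=\lambda_2^{(2)}-\epsilon_2$. Afterwards $A_*$ meets the second row, and $B_*$ has $\epsilon_2$ boxes there. The single box stays in the first row until its switch with $B_*$, which has $o_1=\epsilon_2$. By \eqref{eq:prime}, it therefore becomes a $2'$ in the first row if $\epsilon_2=0$, and a $2$ in the second row if $\epsilon_2=1$.

(2) The switch of $A_*$ with $B_*$ has $\alpha=(\mu_1+\epsilon_i+\epsilon_{i+1},\mu_2+1)$ and $\gamma=\nu$. It leaves
\[
M=\min(\nu_2,\ \mu_1+\epsilon_i+\epsilon_{i+1}-1)-\lambda_2>0
\]
boxes of $B_*$ in the second row. Every later switch has $\alpha_1\ge\mu_1$ and $\gamma_2\le\mu_2+1+M\le\mu_1-8$, so it has $o_1=0$. Thus the new $\lambda_2$ is $\mu_2+M$, and each single box stays in its row. A box that was primed remains in the first row and is followed by a block of the same letter meeting the second row. So it is primed again, and \eqref{eq:prime} gives no other primes.
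\end{proof}

Let $Y$ be the set of tuples $(x,y;w;\epsilon)$ with $(x,y)\in\Z^2$, $w\in\Z^4$ and $\epsilon=(\epsilon_2,\epsilon_3,\epsilon_4)\in\{0,1\}^3$. Put
\[
P=w_1+\epsilon_2+\epsilon_3-1,\qquad Q=w_1+w_2+\epsilon_3+\epsilon_4-1 .
\]

\begin{proposition}\label{prop:plane}
The group $\SBK_4$ acts on $Y$ by the following rules, where coordinates not mentioned are unchanged:
\begin{align*}
\st_1&\colon& w_1&\leftrightarrow w_2,&\epsilon_2&\mapsto1-\epsilon_2;\\
\st_2&\colon& w_2&\leftrightarrow w_3,&\epsilon_2&\leftrightarrow\epsilon_3,& x&\mapsto\min(y,P)-x;\\
\st_3&\colon& w_3&\leftrightarrow w_4,&\epsilon_3&\leftrightarrow\epsilon_4,& y&\mapsto\min(x,Q)-y.
\end{align*}
\end{proposition}

\begin{proof}
For $p=(x,y;w;\epsilon)$ and large $N$, let $T_N(p)$ be the two-row tableau with weights $2N+w_k$, with primes given by $\epsilon$, and with
\[
\lambda_2^{(2)}=N+x,\qquad\lambda_2^{(3)}=2N+y,\qquad\lambda_2^{(4)}=3N.
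\]
All the quantities in the definition of wideness equal $N+O(1)$, so $T_N(p)$ exists and is wide. Substitution in Lemma \ref{lem:wide} gives $\st_iT_N(p)=T_N(\st_ip)$. Hence $gT_N(p)=T_N(gp)$ for any word $g$, once $N$ is large in terms of $g$ and $p$. For fixed $N$ the tableau $T_N(p)$ determines $p$, so a word acting trivially on $\T_4$ acts trivially on $Y$.
\end{proof}

\begin{proposition}\label{prop:u}
The element $u=(\st_2\st_1)^{12}\in K_4$ acts on $Y$ by
\[
u(x,y;w;\epsilon)=\bigl(x-(-1)^{\epsilon_2+\epsilon_3}\,\#\{j\le3: w_j=y\},\ y;\ w;\ \epsilon\bigr).
\]
In particular, $\st_1\st_2$ and $\sigma_1\sigma_2$ have infinite order.
\end{proposition}

\begin{proof}
The element $\st_2\st_1$ acts by
\[
(w_1,w_2,w_3)\mapsto(w_2,w_3,w_1),\qquad(\epsilon_2,\epsilon_3)\mapsto(\epsilon_3,1-\epsilon_2),\qquad x\mapsto\min(y,w_2+\epsilon_3-\epsilon_2)-x.
\]
The pair $(\epsilon_2,\epsilon_3)$ runs through the cycle $00,01,11,10$, on which $\epsilon_3-\epsilon_2$ takes the values $0,1,0,-1$. Let $\delta_k$ be this value at the $k$-th application. Then $u$ fixes $y$, $w$ and $\epsilon$, and it adds to $x$ the number
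\[
\sum_{k=1}^{12}(-1)^k\min(y,w_{k+1}+\delta_k),
\]
where the index of $w$ is read modulo $3$, in $\{1,2,3\}$. Every pair of residues modulo $3$ and $4$ occurs once. So the sum equals
\[
(-1)^{\epsilon_2+\epsilon_3}\sum_{j=1}^3\bigl(\min(y,w_j+1)+\min(y,w_j-1)-2\min(y,w_j)\bigr).
\]
The $j$-th summand is $-1$ if $y=w_j$, and $0$ otherwise.
\end{proof}

\begin{corollary}\label{cor:sigma}
The group $\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ is elementary amenable. For $n\ge4$ it is not virtually solvable, and $\SBK_n$ is not linear over any field.
\end{corollary}

\begin{proof}
The image of this group under $\pi$ is finite, so the first claim follows from Theorem \ref{thm:amenable}.

The elements $u=(\sigma_1\sigma_2)^6$ and $u'=\sq_3u\sq_3=(\sigma_3\sigma_2)^6$ preserve the plane in $Y$ given by $w=0$ and $\epsilon=(0,0,1)$. There, $u$ moves exactly the points with $y=0$. The image of $(x,0)$ under $\sq_3$ has $y$-coordinate $\min(-x,1)$, so $p=(0,0)$ is the only point moved by both $u$ and $u'$. Hence $[u,u']$ acts on the plane as a $3$-cycle on $\{p,up,u'p\}$. Its conjugates by powers of $u$ are $3$-cycles on the sets $\{u^kp,u^{k+1}p,u'p\}$, and these generate an infinite finitary alternating group. Thus $\langle u,u'\rangle$ is not virtually solvable, and it has no nonabelian free subgroup. By the Tits alternative \cite{Tits}, no finitely generated linear group has both properties.
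\end{proof}

\subsection{A homomorphism to a wreath product}
We write elements of $\Z\wr\Z$ as pairs $(f,\kappa)$, where $f\colon\Z\to\Z$ has finite support and $\kappa\in\Z$. The product is $(f,\kappa)(f',\kappa')=(f+f'(\,\cdot-\kappa),\kappa+\kappa')$. The pairs with $\kappa=0$ form the \emph{base}.

\begin{proposition}\label{prop:wreath}
For $n\ge4$, there are a subgroup $H$ of finite index in $\SBK_n$, containing $u$, and a homomorphism $\rho\colon H\to\Z\wr\Z$, such that $\rho(u)$ is a nontrivial element of the base and $\rho(H)$ is not contained in the base.
\end{proposition}

\begin{proof}
First let $n=4$. We follow five families of half-lines in the $(x,y)$-plane, parametrized by
\begin{gather*}
c_1(\xi,\eta)=(\xi,\eta),\qquad c_2(\xi,\eta)=(-\xi,\eta),\qquad c_3(\xi,\eta)=(-\xi,-\xi-\eta),\\
c_4(\xi,\eta)=(-\eta,-\xi),\qquad c_5(\xi,\eta)=(-\eta,\xi).
\end{gather*}
The map $\st_1$ fixes $(x,y)$. For fixed $\eta,w,\epsilon$ and all sufficiently large $\xi$, Proposition \ref{prop:plane} gives
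\begin{equation}\label{eq:charts}
\begin{aligned}
\st_2c_1(\xi,\eta)&=c_2(\xi-\min(\eta,P),\eta),&\qquad \st_3c_1(\xi,\eta)&=c_1(\xi,Q-\eta),\\
\st_2c_3(\xi,\eta)&=c_4(\xi+\eta,\eta),& \st_3c_2(\xi,\eta)&=c_3(\xi,\eta),\\
\st_2c_5(\xi,\eta)&=c_5(\xi,-P-\eta),& \st_3c_4(\xi,\eta)&=c_5(\xi+\min(-\eta,Q),\eta).
\end{aligned}
\end{equation}
The other four cases follow because $\st_2$ and $\st_3$ are involutions. Consequently, given $g\in\SBK_4$, an index $k$ and a pair $(w,\epsilon)$, we have
\[
g\,c_k(\xi,\eta)=c_{k'}(\xi+\chi(\eta),\pm\eta+\kappa)\qquad\text{for $\xi$ large in terms of $\eta$},
\]
where $\chi\colon\Z\to\Z$ is affine near $+\infty$ and near $-\infty$. The five families go to infinity in different directions, so these data do not depend on the word representing $g$. By \eqref{eq:charts}, the index $k'$ and the sign do not depend on $(w,\epsilon)$ either. Hence $\SBK_4$ acts on the ten pairs $(k,\pm)$.

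Let $H_4$ be the subgroup acting trivially on these ten pairs, on $w$ and on $\epsilon$. It has finite index. It contains $u$, since $\st_1$ fixes the ten pairs and $\st_2^2=1$. Fix $w=(0,0,3,0)$ and $\epsilon=(0,0,0)$. For $g\in H_4$ and large $\xi$, write
\[
g\,c_1(\xi,\eta)=c_1\bigl(\xi+\chi_g(\eta+\kappa_g),\ \eta+\kappa_g\bigr).
\]
Then $\kappa_{gg'}=\kappa_g+\kappa_{g'}$ and $\chi_{gg'}=\chi_g+\chi_{g'}(\,\cdot-\kappa_g)$. The second difference $\Delta^2\chi_g$ has finite support. So $\rho_4(g)=(\Delta^2\chi_g,\kappa_g)$ defines a homomorphism $H_4\to\Z\wr\Z$. By Proposition \ref{prop:u}, we have $\kappa_u=0$, and $\chi_u$ is nonzero with finite support. Hence $\rho_4(u)$ is a nontrivial element of the base.

To find an element outside the base, put
\[
a=\st_2\st_1\st_2,\qquad b=\st_2\st_3a\,\st_3\st_2,\qquad r=aba\,\st_3.
\]
Starting from the first family, $a$ visits the families $1,2,1$, and $b$ visits $1,2,3,4,3,2,1$. By \eqref{eq:charts}, neither changes $\eta$. On $w$ they act as the transpositions $(1\,3)$ and $(1\,4)$, so $aba$ acts as $(3\,4)$. Thus $r$ and $ara$ fix $w$ and preserve the first family, where they act on $\eta$ by
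\[
\eta\mapsto w_1+w_2+e-\eta\qquad\text{and}\qquad\eta\mapsto w_3+w_2+e'-\eta,
\]
respectively. Here $e,e'\in\{-1,0,1\}$ depend on the current value of $\epsilon$. Whatever that value is, $arar$ increases $\eta$ by $3+e'-e\ge1$. Some positive power $v$ of $arar$ lies in $H_4$, and $\kappa_v>0$. This settles the case $n=4$.

Now let $n>4$. For each four-element set $I\subseteq[n]$, identify the tableaux using only letters of $I$ with $\T_4$, by the increasing relabelling. The involution $\st_i$ maps the tableaux for $I$ to those for the image of $I$ under $(i\ i{+}1)$. Under our identifications it acts as one of $\st_1,\st_2,\st_3$ if $\{i,i+1\}\subseteq I$, and as the identity otherwise.

Let $G\subseteq\SBK_n$ be the subgroup of weight-preserving elements, which has finite index. By the previous paragraph, restriction to $\T_4$ is a homomorphism $\tau\colon G\to\SBK_4$. It is the identity on $H_4\subseteq G$. We may therefore take $H=\tau^{-1}(H_4)$ and $\rho=\rho_4\tau$.
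\end{proof}

\subsection{The kernel of the cactus group action}
Let $F$ be a free group of finite rank. A quotient $F/M$ is \emph{of type $\mathrm{FP}_2$} if $M$ is generated by $[M,M]$ together with the $F$-conjugates of finitely many elements. Finitely presented groups are of type $\mathrm{FP}_2$, and this property passes to subgroups of finite index \cite[Chapter VIII]{Bro}. The next lemma is a version of the argument in \cite{Bau,Cor,GT,KM}. We include a proof of the form that we need.

\begin{lemma}\label{lem:baumslag}
Let $H$ be of type $\mathrm{FP}_2$, and let $\rho\colon H\to\Z\wr\Z$ be a homomorphism. Suppose that $\rho(u)=(f,0)$ with $f\neq0$, and that $\rho(v)=(f',\kappa)$ with $\kappa\ne0$. Then $u$ and $v^kuv^{-k}$ generate a free group of rank two for all large $k$.
\end{lemma}

\begin{proof}
For $R\ge0$, let $Z_R=\langle z_i\ (i\in\Z)\mid[z_i,z_j]=1\text{ for }|i-j|\le R\rangle$. Let $W_R=Z_R\rtimes\Z$, where $\Z$ shifts the indices. Then $\Z\wr\Z$ is the direct limit of the surjections $W_0\to W_1\to\cdots$.

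Write $H=F/M$ as above, and lift the map $F\to\Z\wr\Z$ to $W_0$. For large $R$, the finitely many chosen elements of $M$ become trivial in $W_R$. The image of $M$ in $W_R$ is then a perfect subgroup of $Z_R$. Right-angled Artin groups are residually nilpotent \cite{DK}, so this image is trivial. Thus $\rho$ lifts to a homomorphism $H\to W_R$, which sends $u$ and its conjugates into $Z_R$.

Choose $i$ with $f(i)\ne0$, and let $|k\kappa|$ exceed both $R$ and the diameter of the support of $f$. Killing all other generators maps $Z_R$ onto the free group on $z_i$ and $z_{i+k\kappa}$. There, the images of $u$ and $v^kuv^{-k}$ have exponent sums $(f(i),0)$ and $(0,f(i))$. They generate a noncyclic subgroup of a free group, so they satisfy no nontrivial relation. The same then holds for $u$ and $v^kuv^{-k}$.
\end{proof}

\begin{theorem}[Main result]\label{thm:main}
The epimorphism $\psi\colon J_n\to\SBK_n$ is an isomorphism if and only if $n\le3$. For every $n\ge4$, the group $\SBK_n$ is not of type $\mathrm{FP}_2$. In particular, it is not finitely presented, and $\ker\psi$ is not the normal closure of any finite subset of $J_n$.
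\end{theorem}

\begin{proof}
For $n=2$, both groups have order two. The group $J_3$ is the infinite dihedral group generated by $s_{1,2}$ and $s_{1,3}$, and all its proper quotients are finite. Since $\SBK_3$ is infinite by Proposition \ref{prop:u}, the map $\psi$ is injective for $n=3$.

Let $n\ge4$, and suppose that $\SBK_n$ is of type $\mathrm{FP}_2$. Then so is the subgroup $H$ of Proposition \ref{prop:wreath}. By Lemma \ref{lem:baumslag}, the element $u$ and one of its conjugates generate a free group of rank two. Both lie in the normal subgroup $K_n$, which contradicts Theorem \ref{thm:amenable}. The remaining assertions follow because $J_n$ is finitely presented.
\end{proof}

\section{Skew shapes}\label{sec:skew}

\subsection{A presentation}
Let $\SBK_n^{\mathrm{skew}}$ be the group generated by $\st_1,\dots,\st_{n-1}$ acting on shifted tableaux of all skew shapes. The cactus relations can fail here, as they do for Bender--Knuth moves on linear extensions of general posets \cite{Chi}.

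\begin{example}\label{ex:skew}
The shifted shape $(4,3)/(3)$ has three standard tableaux. On them, $\st_3$ acts trivially, while $\st_1$ and $\st_2$ act as distinct transpositions. So $\st_1\sq_3=\st_2\st_1\st_3\st_2\st_1$ acts with order three, whereas $(s_{1,2}s_{1,4})^4=1$ in $J_4$.
\end{example}

\begin{theorem}\label{thm:skew}
For every $n$, we have
\[
\SBK_n^{\mathrm{skew}}=\langle\st_1,\dots,\st_{n-1}\mid\st_i^2=1,\ \ \st_i\st_j=\st_j\st_i\text{ for }|i-j|>1\rangle .
\]
\end{theorem}

\begin{proof}
The listed relations hold. An ordinary skew tableau, placed to the right of the diagonal, is a shifted tableau without primes. On it, $\st_i$ acts as $t_i$, by the proof of Lemma \ref{lem:switch}. Consider a shortest word $t_{k_m}\cdots t_{k_1}$ for a nontrivial element of the presented group. Any two occurrences of $t_k$ in it are separated by some $t_{k\pm1}$. It suffices to show that this word moves an ordinary skew tableau.

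We first let the word act on finitely supported integer arrays $(x_{k,p})$, where $0\le k\le n$ and $p\in k+2\Z$. The letter $t_k$ changes line $k$ by
\begin{equation}\label{eq:array}
x_{k,p}\mapsto\min(x_{k-1,p+1},x_{k+1,p+1})+\max(x_{k-1,p-1},x_{k+1,p-1})-x_{k,p}.
\end{equation}
Let $f_k$ be the largest $p$ with $x_{k,p}\ne0$, or $-\infty$ if line $k$ vanishes. Start with the array whose only nonzero entry is a $1$ in line $k_1+1$. We claim that the last nonzero entry of a line is always positive, and that applying $t_k$ increases $f_k$ to $\max(f_{k-1},f_{k+1})+1$, unless lines $k-1,k,k+1$ all vanish.

By \eqref{eq:array}, the claim holds at a given step provided that $\max(f_{k-1},f_{k+1})>f_k$ just before it. We check this inequality by induction on the steps. It is clear if line $k$ vanishes. If line $k$ is nonzero and $t_k$ has not yet been applied, then $k=k_1+1$, and the first step made $f_{k_1}=f_k+1$. Otherwise, some $t_{k\pm1}$ has been applied since the last $t_k$, and it made $f_{k\pm1}>f_k$. This proves the claim. In particular, line $k_1$ is nonzero at the end, so the word moves the array.

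Finally, take a large $r_0$ and, from the initial array, define
\[
\lambda_r^{(k)}=x_{k,p}+p+2r_0,\qquad p=k+2(r_0-r),\qquad 0\le k\le n,\quad 1\le r\le2r_0.
\]
These partitions interlace, so they define an ordinary skew tableau. Away from the first and last rows, \eqref{eq:classical} becomes \eqref{eq:array}. A move in row $r$ involves only rows $r-1,r,r+1$, so after $m$ moves the two evolutions still agree for $m<r\le2r_0-m$. For large $r_0$, this range contains an entry that has changed.
\end{proof}

\subsection{Final remarks and further questions}
The word $g_{17}$ involves only $s_{1,2}$, $s_{2,3}$ and $s_{3,4}$, so it is already a relation among the shifted crystal reflection operators. We have made no attempt to shorten it, and the least length of a nontrivial element of $\ker\psi$ remains unknown.

Corollary \ref{cor:decide} gives a recursive presentation of $\SBK_n$, and Theorem \ref{thm:main} excludes a finite one for $n\ge4$. We do not have a natural infinite family of defining relations. Our results also leave open whether the classical group $\BK_n=\SBK_n/K_n$ is finitely presented, and whether $K_n$ is the normal closure of $(\st_1\st_2)^6$.

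\end{document}
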